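\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[unicode]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{question}{Question}[section]
\newtheorem{problem}{Problem}[section]

\newcommand{\sphere}{\mathbb{S}^3}
\newcommand{\pair}{(\sphere,V)}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathfrak{N}}
\newcommand{\MCG}{\operatorname{MCG}}
\newcommand{\lk}{\operatorname{lk}}
\numberwithin{equation}{section}

\title[Cylindrical handlebody-knots via homology]{Rigidity and symmetry of cylindrical handlebody-knots via homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a genus two handlebody-knot whose exterior contains a type $3$-$3$ annulus, Wang gave criteria for irreducibility and atoroidality, criteria for uniqueness of the annulus, and the bound $\Z_2\times\Z_2$ for the symmetry group. We give short proofs based on one homology computation. The irreducibility and symmetry theorems are proved as stated. The two uniqueness theorems are replaced by a necessary and sufficient condition, which removes their primitivity and parity hypotheses. It also shows that they need a correction when the annulus is unknotting and is bounded by cable knots.
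\end{abstract}

\maketitle

\section{Introduction}

The exterior of a torus knot has no essential disk or torus and only one essential annulus, and these facts determine the symmetry group of the knot. This paper concerns the analogous picture for a \emph{handlebody-knot} $\pair$, where $V$ is a genus two handlebody in the oriented $3$-sphere. Let $E$ be the exterior of $V$ and let $\Sigma=\partial V$. The handlebody-knot is \emph{irreducible} if $E$ has no essential disk, \emph{atoroidal} if $E$ has no incompressible torus, and \emph{cylindrical} if $E$ has an essential annulus. Its \emph{symmetry group} $\MCG\pair$ consists of the isotopy classes of self-homeomorphisms of the pair, and $\MCG_+\pair$ is the orientation-preserving subgroup.

Koda and Ozawa \cite{KO} classified the essential annuli in $E$, and Funayoshi and Koda \cite{FK} showed that an irreducible, atoroidal handlebody-knot has a finite symmetry group. Wang \cite{W} studied the following for an annulus $A\subset E$ of type $3$-$3$.

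\begin{question}\label{q:irr}
Which conditions on $A$ make $\pair$ irreducible and atoroidal?
\end{question}

\begin{question}\label{q:uni}
When is every type $3$-$3$ annulus in $E$ isotopic to $A$?
\end{question}

\begin{problem}\label{q:sym}
Bound the symmetry group when $A$ is unique in this sense.
\end{problem}

An annulus $A\subset E$ is of \emph{type $3$-$3$} if its boundary circles $l_1,l_2$ are not parallel in $\Sigma$, neither bounds a disk in $V$, and some essential disk $D\subset V$ misses both. Then $D$ cuts $V$ into solid tori $W_1,W_2$ with $l_i\subset\partial W_i$, and the slopes of the $l_i$ on the $W_i\subset\sphere$ form the \emph{slope pair} of $A$. If both slopes equal an integer $p$, then $A$ has \emph{boundary slope} $p$.

Let $\N(A)$ be a regular neighborhood of $A$ in $E$, and let $M$ be the exterior of $V_A=V\cup\N(A)$. Thus $M$ is $E$ cut along $A$. Its boundary contains two copies $A_+,A_-$ of $A$, whose cores we call $l_+,l_-$. The annulus $A$ is \emph{unknotting} if $M$ is a handlebody. The answer to Question \ref{q:irr} is the following.

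\begin{theorem}[{\cite[Theorem 1.1]{W}}]\label{t:irr}
Let $A$ be of type $3$-$3$ with slope pair $\{\frac pq,pq\}$. When $q=\pm1$, assume that $\partial A$ is not a $(2m,2n)$-torus link with $|m|,n>1$ and $mn=\pm p$. Then $\pair$ is irreducible and atoroidal in each of the following cases:
\begin{enumerate}
\item $M$ has no essential disk and no incompressible torus;
\item $M$ is a handlebody, $q=\pm1$, and neither $l_+$ nor $l_-$ is conjugate in $\pi_1(M)$ to the $|p|$-th power of a primitive element.
\end{enumerate}
\end{theorem}

For Question \ref{q:uni}, define a \emph{root} of $l_\pm$ to be a solid torus $U\subset M$ such that $U\cap\partial M=A_\pm$ and $l_\pm$ winds around $U$ at least twice.

\begin{theorem}\label{t:uni}
Let $\pair$ be irreducible and atoroidal, and let $A$ be of type $3$-$3$ with boundary slope $p\neq0$. Then $A$ is the only type $3$-$3$ annulus in $E$, up to isotopy, if and only if neither $l_+$ nor $l_-$ has a root.
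\end{theorem}

Torus and cable knots below are non-trivial, and cables have non-trivial companions. Consider the condition
\begin{equation}\tag{$\dagger$}\label{dag}
\text{$l_1$ is neither an $(m,n)$-torus knot nor an $(m,n)$-cable knot with $mn=p$.}
\end{equation}

\begin{corollary}\label{c:uni}
In the setting of Theorem \ref{t:uni}, suppose that \eqref{dag} holds. Then $A$ is unique in each of the following cases:
\begin{enumerate}
\item $|p|=1$;
\item neither $l_+$ nor $l_-$ is a $|p|$-th power in $\pi_1(M)$;
\item neither $[l_+]$ nor $[l_-]$ is $|p|$ times a primitive class of $H_1(M)$.
\end{enumerate}
\end{corollary}

Under \eqref{dag}, this contains \cite[Theorems 1.2 and 1.3]{W}. For an unknotting annulus with $|p|>1$, those theorems also require that one of $l_\pm$ be non-primitive or that $p$ be odd, and neither requirement is needed. However, for an unknotting annulus they weaken \eqref{dag} to a condition $(\dagger\dagger)$ that excludes only the torus knots. \emph{With this weakening both statements are false}: Section \ref{s:example} gives a counterexample. So the one case of those two theorems that we do not prove, an unknotting annulus bounded by $(m,n)$-cable knots with $mn=p$, cannot be proved. Theorem \ref{t:uni} decides uniqueness in that case too. Statements and numbers from \cite{W} refer to its arXiv version.

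We turn to Problem \ref{q:sym}. For boundary slope $p\neq0$, one can orient $A$ and choose a basis of $H_1(M)$, given by meridians of $V_A$, such that
\begin{equation}\label{e:type}
[l_+]=(p_1,p_2),\qquad [l_-]=(p_1-1,p_2+1),\qquad p_1+p_2=p,
\end{equation}
where $p_1>p_2$ and either $0<p_1\le p$ or $p<p_1\le0$. The pair $(p_1,p_2)$ is the \emph{slope type} of $A$.

\begin{theorem}[{\cite[Theorem 1.4]{W}}]\label{t:sym}
Let $\pair$ be irreducible and atoroidal. Suppose that $E$ has exactly one type $3$-$3$ annulus $A$ up to isotopy, and that $A$ has boundary slope $p\ne0$. Then
\[
\MCG\pair=\MCG_+\pair\le\Z_2\times\Z_2 .
\]
The group has order at most two unless the slope type of $A$ is $(\frac{p+1}2,\frac{p-1}2)$.
\end{theorem}

The proofs rest on two facts about $H_1(M)\cong\Z^2$: the class $[l_+]-[l_-]$ is primitive, and $[l_+],[l_-]$ have determinant $\pm p$. These facts are due to Wang \cite[Section 3.1]{W}. So are the plan of studying disks in $M$ through their intersections with $l_\pm$, the treatment of disjoint annuli, and the use of the linking number to prove chirality. Lemma \ref{l:tori} shortens his argument for atoroidality. We reprove everything that we take from \cite{W}.

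The simplification comes in three places. First, a Seifert fibration replaces the classification of non-simple tunnel number one links \cite{EU} in Theorem \ref{t:irr}. Second, one count of intersection numbers shows that a second type $3$-$3$ annulus never meets $A$ in essential arcs. This replaces the three separate arguments of \cite[Section 5.1]{W} and the appeal to \cite{MS}. Third, a symmetry that preserves each oriented $l_i$ acts trivially on $H_1(M)$, and this forces it to be trivial on $\Sigma$. The spatial graph theory of Cho and Koda \cite{CK}, used in \cite{W}, is then needed no longer, apart from the standard Lemma \ref{l:rigid}.

The later classification of JSJ decompositions of $E$ \cite{W2,KOW} also describes how annuli can be configured, and pairs of annuli that cut off a Seifert fibered solid torus appear there. That work relies on characteristic submanifold theory and on \cite{KO}. We use neither.

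Section \ref{s:pre} collects standard facts. Section \ref{s:disks} contains the homology computation and its consequences for disks in $M$. Theorems \ref{t:irr}, \ref{t:uni} and \ref{t:sym} are proved in Sections \ref{s:irr}, \ref{s:uni} and \ref{s:sym}.

\section{Preliminaries}\label{s:pre}

Manifolds and maps are piecewise linear, and homology has integer coefficients. We use innermost disk and outermost arc arguments, the loop theorem \cite{H}, and the bigon criterion for curves on surfaces \cite{FM}. A compact $3$-manifold in $\sphere$ with connected boundary is irreducible. If the boundary has genus two, the first homology is $\Z^2$ by Alexander duality.

\subsection{Mapping class group}
The next lemma is known; compare \cite{CK}. It is used only in Section \ref{s:sym}, and we recall how it follows from classical theorems.

\begin{lemma}\label{l:rigid}
Let $\pair$ be irreducible and atoroidal. A self-homeomorphism $f$ of $\pair$ whose restriction to $\Sigma$ is isotopic to the identity is trivial in $\MCG\pair$.
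\end{lemma}

\begin{proof}
We may assume $f|_\Sigma=\mathrm{id}$. Let $Z$ be a compact orientable hyperbolic $3$-manifold whose boundary is a totally geodesic surface of genus two \cite[Section 3.3]{T2}, and put $Y=E\cup_\Sigma Z$. As $Z$ has no essential disk, annulus or torus, $Y$ is a closed Haken manifold that has no incompressible torus and is not Seifert fibered. Such a manifold is hyperbolic \cite{T}.

By Mostow rigidity \cite{Mo}, the automorphism of $\pi_1(Y)$ induced by $f|_E\cup\mathrm{id}_Z$ is conjugation by an orientation-preserving isometry of $\mathbb H^3$. This isometry commutes with $\pi_1(\Sigma)$, so it fixes more than two points at infinity and is the identity. Hence $f$ acts trivially on $\pi_1(E)\le\pi_1(Y)$, and $f|_E$ is homotopic to the identity because $E$ is aspherical. An orientation-preserving homeomorphism of a $\partial$-irreducible Haken manifold that is homotopic to the identity is isotopic to it \cite[Theorem 7.1]{Wal}. So we may assume $f|_E=\mathrm{id}$. Finally, straighten $f$ on meridian disks of $V$ and apply the Alexander trick to the remaining ball.
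\end{proof}

\subsection{Tori in the $3$-sphere}

\begin{lemma}\label{l:std}
Let $N\subset\sphere$ be a compact $3$-manifold with connected genus two boundary and no incompressible torus.
\begin{enumerate}
\item A torus in $N$ containing a loop that is non-trivial in $\pi_1(N)$ bounds a solid torus in $N$.
\item If $N$ has an essential disk, then $N$ is a handlebody.
\end{enumerate}
\end{lemma}

\begin{proof}
A compressible torus in an irreducible manifold bounds a solid torus or lies in a ball, which gives (1). An essential disk cuts $N$ into one or two knot exteriors. The exterior of a non-trivial knot would supply an incompressible torus in $N$, which gives (2).
\end{proof}

We also need the following classical result.

\begin{lemma}[\cite{S,BM}]\label{l:seifert}
Let $X\subset\sphere$ be a Seifert fibered manifold that is bounded by a torus and is not a solid torus. Then $X$ is the exterior of an $(m,n)$-torus knot with $|m|,n>1$, and the fibers in $\partial X$ have slope $mn$. In particular, these fibers are longitudes of the complementary solid torus, and any two form a $(2m,2n)$-torus link with linking number $mn$.
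\end{lemma}

\subsection{Type $3$-$3$ annulus}
From now on $A$ is an oriented type $3$-$3$ annulus whose normal points toward $A_+$. Orient $l_1$, $l_2$, $l_\pm$ and the core $c$ of $A$ in parallel, with $\partial A=l_1-l_2$. Put
\[
P=\Sigma\cap M,\qquad \gamma=\partial D\subset P .
\]
The following is known \cite{LL,FK,W}.

\begin{lemma}\label{l:D}
The disk $D$ cuts $V$ into two solid tori, each containing one $l_i$. Thus $\gamma$ cuts the four-holed sphere $P$ into two pairs of pants. The curve $\gamma$ is unique up to isotopy in $P$.
\end{lemma}

\begin{proof}
If $D$ did not separate, $l_1$ and $l_2$ would cut the boundary of the solid torus $V-\mathring\N(D)$ into two annuli. Each annulus would contain one copy of $D$, because $l_1,l_2$ are not parallel in $\Sigma$. The union of $A$ with either annulus would then be a closed surface in $\sphere$ crossed exactly once by a loop in $V$, which is impossible. So $D$ separates. The non-parallel curves $l_1,l_2$ cannot lie in the same once-punctured torus.

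Let $D'$ be another such disk, meeting $D$ minimally. An outermost subdisk of $D'$ would lie in some $W_i$ and meet the pair of pants $P\cap W_i$ in an essential arc. Its boundary would be isotopic in $\partial W_i$ to $l_i$, which bounds no disk in $V$. So $\partial D'$ lies in one pair of pants, where it must be parallel to $\gamma$.
\end{proof}

It follows that $\partial M=P\cup A_+\cup A_-$ has genus two, that $l_+\cup l_-$ does not separate $\partial M$, and that $A$ does not separate $E$. An integral slope of $l_i$ is the linking number of $l_i$ with its push-off along $A$. So if both slopes are integers, both equal $\lk(l_1,l_2)$.

\section{Disks}\label{s:disks}

In this section $A$ has boundary slope $p\in\Z$.

\subsection{Intrinsic disks and basis}

\begin{lemma}\label{l:key}
With $\gamma$ suitably oriented, $[\gamma]=[l_+]-[l_-]$ in $H_1(\partial M)$. Moreover, there are a basis $[\mu],[\gamma]$ of $H_1(M)$ and an integer $s$ such that
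\begin{equation}\label{e:key}
[l_+]=p[\mu]+s[\gamma],\qquad [l_-]=p[\mu]+(s-1)[\gamma].
\end{equation}
In particular, $[l_+]-[l_-]$ is primitive in $H_1(M)$, and $\det([l_+],[l_-])=\pm p$.
\end{lemma}

\begin{proof}
The pair of pants $P\cap W_1$ is bounded by $\gamma$ and by parallel copies of $l_+$ and $l_-$, which gives the first claim. Since each $l_i$ is a longitude of $W_i$, the union $W_1\cup\N(A)\cup W_2$ is a solid torus with core $c$. Adding a $1$-handle with cocore $D$ to it gives $V_A$. So $\gamma$ and a meridian $\mu$ of this solid torus form a basis of $H_1(M)$. The $\mu$-coordinate of a loop is its linking number with $c$, and $\lk(l_\pm,c)=\lk(l_1,l_2)=p$.
\end{proof}

Suppose $p\neq0$. A basis $a_1,a_2$ as in \eqref{e:type} has $[\gamma]=a_1-a_2$ and $[l_+]=p_1[\gamma]+pa_2$. Hence $p_1\equiv s\pmod p$. The normalization of $p_1$ puts $2p_1-1$ strictly between $0$ and $2p$, and therefore
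\begin{equation}\label{e:half}
2s\equiv1\pmod p\quad\Longrightarrow\quad(p_1,p_2)=\Big(\frac{p+1}2,\frac{p-1}2\Big).
\end{equation}

\subsection{Extrinsic disks}
In the next three lemmas, $M$ is a handlebody.

\begin{lemma}\label{l:zero}
Suppose an essential disk in $M$ misses $l_+\cup l_-$. Then either one of $l_\pm$ is conjugate to the $|p|$-th power of a primitive element of $\pi_1(M)$, or $\partial A$ is a $(2m,2n)$-torus link with $|m|,n>1$ and $mn=p$.
\end{lemma}

\begin{proof}
If one of $l_\pm$ is trivial in $\pi_1(M)$, then $p=0$ by Lemma \ref{l:key}, and the first alternative holds. Assume both are non-trivial. Cutting $M$ along the disk leaves one or two solid tori. If $l_+$ and $l_-$ lay on the same one, we would have $[l_+]=\pm[l_-]$, and $[l_+]-[l_-]$ would not be primitive.

So there are two solid tori $U_\pm$, with $l_\pm$ winding $n_\pm\geq1$ times around $U_\pm$. Their cores form a basis of $\pi_1(M)$, so $n_+n_-=|p|$ by Lemma \ref{l:key}. If one of $n_\pm$ is $1$, the first alternative holds. Otherwise $U_+\cup\N(A)\cup U_-$ is Seifert fibered over a disk with two exceptional fibers, and $l_1,l_2$ are fibers in its boundary. Lemma \ref{l:seifert} gives the second alternative.
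\end{proof}

\begin{lemma}\label{l:one}
Suppose a disk $R\subset M$ meets each of $l_+,l_-$ once, with the same sign. Then $E$ has an essential disk.
\end{lemma}

\begin{proof}
Cutting $M$ along $R$ gives a solid torus. Let $y$ be its core and $x$ a generator of $\pi_1(M)$ dual to $R$. Up to conjugacy, $l_+$ and $l_-$ represent $u=xy^a$ and $v=xy^b$. Since $[l_+]-[l_-]$ is primitive, $a-b=\pm1$, and $u,v$ form a basis. Then $\pi_1(E)=\langle u,v,t\mid tut^{-1}=v\rangle$ is free. So $\pi_1(\Sigma)$ does not inject into it, and the loop theorem applies.
\end{proof}

\begin{lemma}\label{l:two}
There are no disjoint disks $R_+,R_-\subset M$ such that, for each sign, $\partial R_\pm$ misses $l_\mp$ and meets $l_\pm$ in two points without forming a bigon.
\end{lemma}

\begin{proof}
Suppose there are. If $\partial R_+$ separates $\partial M$, the connected set $l_-\cup\partial R_-$ lies in one of the two once-punctured tori and misses the essential arc of $l_+$ there. It therefore lies in an annulus, where $l_-$ and $\partial R_-$ must form a bigon. So $R_+$ is non-separating, and likewise $R_-$.

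The two disks are not parallel, because $\partial R_-$ misses $l_+$ while $\partial R_+$ cannot be isotoped off $l_+$. Hence they cut $M$ into a ball, and intersection numbers with them identify $H_1(M)$ with $\Z^2$. Both $[l_+]$ and $[l_-]$ have even coordinates, so $[l_+]-[l_-]$ is not primitive. This contradicts Lemma \ref{l:key}.
\end{proof}

\section{Irreducibility and atoroidality}\label{s:irr}

In this section the slope pair of $A$ is arbitrary.

\begin{lemma}\label{l:irr}
If every essential disk in $M$ meets $l_+\cup l_-$, then $A$ is incompressible and $\pair$ is irreducible.
\end{lemma}

\begin{proof}
A compressing disk for $A$ would give an essential disk in $M$ bounded by a parallel copy of $l_+$ or $l_-$. A $\partial$-compressing disk would give a disk $\Delta\subset M$ meeting $l_+\cup l_-$ in one point, say on $l_+$. The frontier of $\N(\Delta\cup l_+)$ would then be an essential disk missing $l_+\cup l_-$. So $A$ is incompressible and $\partial$-incompressible.

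If $E$ had an essential disk, surgery along innermost circles and outermost arcs would now produce one disjoint from $A$. Its boundary would be essential in $P$, hence in $\partial M$, contrary to the hypothesis.
\end{proof}

\begin{lemma}\label{l:tori}
Suppose $A$ is incompressible, $M$ has no incompressible torus, and $E$ has one. Then $\partial A$ is a $(2m,2n)$-torus link with $|m|,n>1$, and $A$ has boundary slope $mn$.
\end{lemma}

\begin{proof}
Let $T\subset E$ be an incompressible torus. It bounds a non-trivial knot exterior $X\subset E$ on one side and a solid torus $U\supset V$ on the other. Isotope $T$ so that all curves of $T\cap A$ are essential in both surfaces. There is at least one such curve, since $T\not\subset M$.

Let $Y$ be a component of $X\cap M$. Its boundary is made of annuli from $T$ and from $A_\pm$, so it consists of tori. Every piece of $X$ outside $Y$ touches $U$, so $\sphere-Y$ is connected and $\partial Y$ is a single torus. By Lemma \ref{l:std}(1), $Y$ is a solid torus. The annuli in $\partial Y$ are not meridional, because $A$ is incompressible. So $Y$ has a Seifert fibration in which they are unions of fibers.

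These fibrations combine to a Seifert fibration of $X$ in which the curves $T\cap A$ are fibers. The link $\partial A$ is isotopic to the boundary of any component of $A\cap X$, so it is a $(2m,2n)$-torus link by Lemma \ref{l:seifert}. Each $l_i$ is homotopic in $U$, along $A$, to a fiber in $T$. Thus $l_i$ generates $H_1(U)$, and hence also $H_1(W_i)$. So both slopes are integers, and they equal $\lk(l_1,l_2)=mn$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:irr}]
Every essential disk in $M$ meets $l_+\cup l_-$. This is vacuous in case (1) and follows from Lemma \ref{l:zero} in case (2). By Lemma \ref{l:irr}, $\pair$ is irreducible and $A$ is incompressible. In both cases $M$ has no incompressible torus. If $E$ had one, Lemma \ref{l:tori} would give $q=\pm1$ and make $\partial A$ one of the excluded torus links.
\end{proof}

\section{Uniqueness}\label{s:uni}

\subsection{Uniqueness criteria}
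In this subsection $\pair$ is irreducible and atoroidal, and $A$ has boundary slope $p\neq0$. By Lemma \ref{l:key}, $[l_+]$ and $[l_-]$ are linearly independent in $H_1(M)$.

Every type $3$-$3$ annulus in $E$ is incompressible, since its boundary circles are essential in $\Sigma$. It is also $\partial$-incompressible, since a band sum of two non-parallel circles is essential. In particular $\pi_1(M)$ injects into $\pi_1(E)$, so $M$ has no incompressible torus.

Let $A'$ be any type $3$-$3$ annulus in $E$, isotoped so that $A\cap A'$ has as few components as possible. Each component is then essential in both annuli, so either all are arcs or all are circles. Also, $\partial A$ and $\partial A'$ form no bigon in $\Sigma$, since pushing across a bigon would fuse two arcs into one.

\begin{lemma}\label{l:arcs}
The intersection $A\cap A'$ contains no arcs.
\end{lemma}

\begin{proof}
Suppose it consists of $k\geq1$ arcs. Then $A'\cap M$ consists of $k$ disks, each meeting $l_+\cup l_-$ in two points. Their boundaries form no bigon with $l_+\cup l_-$, so the disks are essential. By Lemma \ref{l:std}(2), $M$ is a handlebody.

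Together the disks meet each of $l_+,l_-$ in $k$ points. So if one disk met $l_+$ twice, another would meet $l_-$ twice, and conversely. Lemma \ref{l:two} rules this out. Hence every disk meets each of $l_+,l_-$ once. Consequently the core $c'$ of $A'$ crosses $A$ always in the same direction.

Let $\phi,\phi'\colon H_1(E)\to\Z$ be given by intersection with $A$ and $A'$. We have
\[
\phi(c')=\pm k\neq0,\qquad \phi'(c')=0,
\]
and $\phi'\ne0$ because $A'$ is non-separating. Thus $\phi,\phi'$ are linearly independent, and they have no common kernel in $H_1(E)\cong\Z^2$. The core $c$ of $A$ satisfies $\phi(c)=0$, and $[c]\neq0$ because $c$ links the core of $W_1$ exactly $p$ times. Therefore $\phi'(c)\neq0$.

Summing over the disks $R$ of $A'\cap M$, oriented as parts of $A'$, we get
\[
\sum_R\,(R\cdot l_++R\cdot l_-)=2\phi'(c)\neq0 .
\]
So some $R$ meets $l_+$ and $l_-$ with the same sign. By Lemma \ref{l:one}, this contradicts the irreducibility of $\pair$.
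\end{proof}

\begin{proof}[Proof of Theorem \ref{t:uni}]
Suppose neither of $l_\pm$ has a root. By Lemma \ref{l:arcs}, the circles $l_1',l_2'$ of $\partial A'$ lie in the four-holed sphere $P$. They are disjoint, essential and not parallel, so one of them, say $l_1'$, is parallel to a component of $\partial P$. After reversing the orientation of $A$ if necessary, $l_1'$ is parallel to $l_+$ in $\partial M$.

Let $B$ be the annulus of $A'\cap M$ containing $l_1'$, and let $b$ be its other boundary circle. Then $[b]=\pm[l_+]$ in $H_1(M)$. The circle $b$ lies in $A_+$, $A_-$ or $P$. So either it is parallel in $\partial M$ to $l_+$ or $l_-$, or it separates two components of $\partial P$ from the other two. In the latter case $[b]$ is a sum of two of the classes $\pm[l_+],\pm[l_-]$. By linear independence, the only possibility is that $b$ is parallel to $l_+$.

Thus $\partial B$ bounds an annulus $C\subset\partial M$ isotopic to $A_+$. By Lemma \ref{l:std}(1), $B\cup C$ bounds a solid torus $U\subset M$. As $l_+$ is non-trivial in $M$ and has no root, $C$ winds exactly once around $U$. So $B$ is parallel to $C$ through $U$.

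If $b\subset A_+$, then $C$ is the union of an annulus in $P$ and an annulus in $A_+$. Pushing $U$ across $A$ reduces $A\cap A'$, which is impossible. Hence $b=l_2'$ and $B=A'$. Since $l_1',l_2'$ are not parallel in $\Sigma$, the annulus $C$ contains $A_+$. So $A'$ is parallel to $A$.

Conversely, suppose $U$ is a root of $l_+$, with winding number $n\geq2$; the case of $l_-$ is symmetric. The frontier $A''$ of $U$ in $M$ is a type $3$-$3$ annulus with boundary parallel to $\partial A$. Orient it so that $[\partial A'']=[\partial A]\neq0$ in $H_1(\Sigma)$. Then $U$ lies on the positive side of $A$ and on the negative side of $A''$. So the negative push-off of the core of $A''$ is divisible by $n$ in the homology of $E$ cut along $A''$.

An isotopy from $A''$ to $A$ would respect these orientations, and would make $[l_-]$ divisible by $n$ in $H_1(M)$. But $[l_+]$ is divisible by $n$ and $[l_+]-[l_-]$ is primitive. So $A''$ is not isotopic to $A$.
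\end{proof}

\begin{proof}[Proof of Corollary \ref{c:uni}]
Suppose that $l_+$, say, has a root $U$, on which it has slope $m/n$ with $n\geq2$. The link $\partial A_+\subset\partial U$ is isotopic to $\partial A$, so $mn=\lk(l_1,l_2)=p$. If $|m|>1$, then $l_1$ is an $(m,n)$-torus knot or an $(m,n)$-cable knot, according as $U$ is unknotted or knotted. This violates \eqref{dag}.

So $|p|=n\ge2$, and $l_+$ represents $g^{|p|}$, where $g$ is the core of $U$. By Lemma \ref{l:key}, $\det([g],[l_-])=\pm1$, so $[g]$ is primitive. Hence (1), (2) and (3) all fail.
\end{proof}

\subsection{Non-uniqueness}\label{s:example}
We construct an unknotting annulus that satisfies all the hypotheses of \cite[Theorems 1.2 and 1.3]{W} and is not unique.

Let $K$ be the $(3,2)$-torus knot on a Heegaard torus $T$, and put $W=\N(K)$. Let $\tau$ be a spanning arc of the annulus $T-\mathring W$. The exterior $H$ of $W\cup\tau$ consists of the two Heegaard solid tori, slightly shrunk and glued along a disk. So $\pi_1(H)$ is free on their cores $x,z$, which link $K$ three times and twice, respectively. The torus $T$ cuts $\partial W$ into two annuli. Their cores have slope $6$ and represent $x^2$ and $z^3$.

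Take a meridian of $W$ that crosses each of these annuli once and misses $\partial\tau$. It represents $x^az^b$ with $3a+2b=1$, so $(a,b)=(1+2j,-1-3j)$ for some $j$. Dehn twists along the two cores change $a$ by $2$ and $b$ by $3$, independently. Twisting $3-j$ times along the first core and $j$ times along the second gives a simple closed curve $k\subset\partial W-\partial\tau$ that represents $x^7z^{-1}$. The total number of twists is three, so $k$ has slope $(1+3\cdot6)/3=19/3$.

Choose disjoint curves $k_1,k_2\subset\partial W-k$ parallel to $k$, each passing through one endpoint of $\tau$. Let $\mathcal A\subset\partial W$ be the annulus between them that misses $k$, and set
\[
V=\N(k_1\cup\tau\cup k_2),\qquad A=\mathcal A\cap E .
\]
Then $A$ is of type $3$-$3$ with boundary slope $p=19\cdot3=57$. Each $l_i$ is the $(19,3)$-cable of the trefoil, and so is not a torus knot.

The manifold $M$ is the exterior of $\mathcal A\cup\tau$. It is obtained by gluing $W$ to $H$ along an annular neighborhood of $k$. With $g$ the core of $W$,
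\[
\pi_1(M)=\langle g,x,z\mid g^3=x^7z^{-1}\rangle=\langle g,x\rangle
\]
is free. An irreducible orientable $3$-manifold with boundary and free fundamental group is a handlebody \cite{H}, so $A$ is unknotting.

Orient $A$ so that $A_+$ faces $W$. Then $[l_+]=\pm3[g]$, and in particular $l_+$ is not primitive. By Lemma \ref{l:key}, the $[x]$-coordinate of $[l_-]$ is $\pm19$. So neither $[l_+]$ nor $[l_-]$ is divisible by $57$, and neither curve is a $57$-th power. By Theorem \ref{t:irr}(2), $\pair$ is irreducible and atoroidal. Since $p$ is odd and $(\dagger\dagger)$ holds, the hypotheses of both \cite[Theorem 1.2]{W} and \cite[Theorem 1.3]{W} are met. Yet $W$ gives a root of $l_+$, so $A$ is not unique by Theorem \ref{t:uni}.

\begin{remark}
The proof of \cite[Lemma 5.1]{W} infers from \cite{MS} that an $(m,n)$-cable knot with $|m|,n>1$ cannot have tunnel number one. The knot $k$ shows that it can. The unknotting annuli used in \cite{W} to treat the handlebody-knots $5_2$ and $6_4$ are bounded by trivial knots, so they satisfy \eqref{dag} and are not affected.
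\end{remark}

\section{Symmetry}\label{s:sym}

Assume the hypotheses of Theorem \ref{t:sym}. By the uniqueness of $A$ and Lemma \ref{l:D}, every class in $\MCG\pair$ has a representative $f$ that preserves $A$, $\N(A)$ and $\gamma$. Such an $f$ sends $l_i$ to $\epsilon\,l_{\sigma(i)}$ for a sign $\epsilon$ and a permutation $\sigma$ of $\{1,2\}$.

Since $\lk(\epsilon l_{\sigma(1)},\epsilon l_{\sigma(2)})=\lk(l_1,l_2)=p\neq0$, the map $f$ preserves the orientation of $\sphere$. The classes $[l_1],[l_2]$ are independent in $H_1(\Sigma)$, so $(\sigma,\epsilon)$ depends only on the isotopy class of $f$. We obtain a homomorphism
\[
\rho\colon\MCG\pair=\MCG_+\pair\longrightarrow\Z_2\times\Z_2,\qquad [f]\mapsto(\sigma,\epsilon).
\]

\begin{lemma}\label{l:inj}
The homomorphism $\rho$ is injective.
\end{lemma}

\begin{proof}
Suppose $\rho[f]$ is trivial. Then $f$ preserves the orientation of $A$, hence each of $A_\pm$, and it fixes $[l_+]$ and $[l_-]$. These classes have finite index span in $H_1(M)\cong\Z^2$, so \emph{$f$ acts trivially on $H_1(M)$}.

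The map $f$ also preserves $\gamma$ and each component of $\partial P$. An orientation-preserving homeomorphism of a pair of pants that preserves each boundary circle is isotopic to the identity \cite{FM}. So $f|_P$ is isotopic to a power $T_\gamma^r$ of the Dehn twist along $\gamma$. Both $\partial M$ and $\Sigma$ are obtained from $P$ by adding two annuli. Orienting them compatibly with $P$, we have, up to isotopy,
\[
f|_{\partial M}=T_\gamma^r\,T_{l_+}^{a_+}\,T_{l_-}^{a_-},\qquad
f|_\Sigma=T_\gamma^r\,T_{l_1}^{b_1}\,T_{l_2}^{b_2}
\]
for some integers $a_\pm,b_1,b_2$.

Choose a loop $x\subset\partial M$ that meets $l_+$ once and misses $l_-$. By Lemma \ref{l:key}, $x\cdot\gamma=x\cdot l_+=\pm1$. Hence, in $H_1(M)$,
\[
0=f_*[x]-[x]=\pm\big(r[\gamma]+a_+[l_+]\big).
\]
The classes $[\gamma]$ and $[l_+]$ are independent by \eqref{e:key}, so $r=0$.

Next let $m_i\subset\Sigma$ be a meridian of $W_i$ that misses $D$ and meets $l_i$ once. Both $[m_i]$ and $f_*[m_i]=[m_i]\pm b_i[l_i]$ vanish in $H_1(V)$, while $[l_i]$ has infinite order there. So $b_1=b_2=0$. Thus $f|_\Sigma$ is isotopic to the identity, and $[f]$ is trivial by Lemma \ref{l:rigid}.
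\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sym}]
The first assertion follows from Lemma \ref{l:inj}. For the second, suppose some $f$ reverses the orientation of $A$. It then exchanges $A_+$ and $A_-$, so $f_*[l_\pm]=\epsilon[l_\mp]$ and $f_*[\gamma]=-\epsilon[\gamma]$. Modulo $pH_1(M)$, equation \eqref{e:key} reads
\[
[l_+]\equiv s[\gamma],\qquad [l_-]\equiv(s-1)[\gamma].
\]
Applying $f_*$ to the first congruence gives $[l_-]\equiv-s[\gamma]$. As $[\gamma]$ is primitive, $2s\equiv1\pmod p$. By \eqref{e:half}, the slope type is $(\frac{p+1}2,\frac{p-1}2)$.

For any other slope type, every $f$ therefore preserves $\partial A=l_1-l_2$. The image of $\rho$ then lies in the subgroup of order two generated by $((1\,2),-1)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} G. Burde and K. Murasugi, \emph{Links and Seifert fiber spaces}, Duke Math. J. \textbf{37} (1970), 89--93.

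\bibitem{CK} S. Cho and Y. Koda, \emph{Topological symmetry groups and mapping class groups for spatial graphs}, Michigan Math. J. \textbf{62} (2013), 131--142.

\bibitem{EU} M. Eudave-Mu\~noz and Y. Uchida, \emph{Non-simple links with tunnel number one}, Proc. Amer. Math. Soc. \textbf{124} (1996), 1567--1575.

\bibitem{FM} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem{FK} K. Funayoshi and Y. Koda, \emph{Extending automorphisms of the genus-2 surface over the 3-sphere}, Q. J. Math. \textbf{71} (2020), 175--196.

\bibitem{H} J. Hempel, \emph{3-manifolds}, Ann. of Math. Studies 86, Princeton University Press, 1976.

\bibitem{KO} Y. Koda and M. Ozawa, \emph{Essential surfaces of non-negative Euler characteristic in genus two handlebody exteriors}, with an appendix by C. Gordon, Trans. Amer. Math. Soc. \textbf{367} (2015), 2875--2904.

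\bibitem{KOW} Y. Koda, M. Ozawa and Y.-S. Wang, \emph{Essential annuli in genus two handlebody exteriors}, arXiv:2404.04503.

\bibitem{LL} J. H. Lee and S. Lee, \emph{Inequivalent handlebody-knots with homeomorphic complements}, Algebr. Geom. Topol. \textbf{12} (2012), 1059--1079.

\bibitem{MS} K. Morimoto and M. Sakuma, \emph{On unknotting tunnels for knots}, Math. Ann. \textbf{289} (1991), 143--167.

\bibitem{Mo} G. D. Mostow, \emph{Quasi-conformal mappings in $n$-space and the rigidity of hyperbolic space forms}, Publ. Math. IH\'ES \textbf{34} (1968), 53--104.

\bibitem{S} H. Seifert, \emph{Topologie dreidimensionaler gefaserter R\"aume}, Acta Math. \textbf{60} (1933), 147--238.

\bibitem{T} W. P. Thurston, \emph{Three dimensional manifolds, Kleinian groups and hyperbolic geometry}, Bull. Amer. Math. Soc. \textbf{6} (1982), 357--381.

\bibitem{T2} W. P. Thurston, \emph{Three-dimensional geometry and topology, Vol. 1}, Princeton University Press, 1997.

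\bibitem{Wal} F. Waldhausen, \emph{On irreducible 3-manifolds which are sufficiently large}, Ann. of Math. \textbf{87} (1968), 56--88.

\bibitem{W} Y.-S. Wang, \emph{Rigidity and symmetry of cylindrical handlebody-knots}, Osaka J. Math. \textbf{60} (2023), 267--304; arXiv:2109.10609.

\bibitem{W2} Y.-S. Wang, \emph{JSJ decomposition for handlebody-knots}, J. Math. Soc. Japan \textbf{76} (2024), 1049--1085.

\end{thebibliography}

\end{document}
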